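\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{condition}{Condition}
\newtheorem{procedure}{Procedure}
\renewcommand{\thecondition}{\Alph{condition}}
\renewcommand{\theprocedure}{\Alph{procedure}}
\numberwithin{equation}{section}
\def\ep{\mathsf{E}}
\def\pr{\mathsf{P}}
\def\tr{\operatorname{tr}}
\def\HH{\mathbb{H}}
\def\BB{\mathcal{B}}
\def\oW{\overline{W}}
\def\ow{\overline{w}}

\begin{document}

\begin{center}
{\LARGE\bf Second-Order Efficient Biased Coin Designs and the Exact Trade-off between Variability and Randomness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Cram\'er--Rao bound for response-adaptive designs gives the leading term $n\Sigma$ of the variance of the allocation numbers, and this term can be attained with no asymptotic loss of randomness. The conflict between variability and randomness therefore lies beyond the leading term. We determine the next term exactly, at every level of randomness, for any number of treatments, exponential family responses and a smooth target. Apart from an explicit allowance for bias, the least possible value of the excess mean squared error plus a penalty for predictability is the sum of two constants. One is an explicit curvature term. The other is the optimal average cost of steering a random walk whose parameter is known. The penalty may be the selection bias, the entropy deficit or another continuous function of the allocation probabilities. Performance is averaged over the sample size and over an arbitrary smooth weight on the parameter. The lower bound holds for all designs, and a new doubly adaptive biased coin design attains it under a nonlattice condition. Closed forms are given for nearly random designs and, for standard targets, for designs with no constraint on randomness. We also find the exact selection bias of the drop-the-loser rule, and prove that subcritical immigrated urns never attain the optimal entropy.
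\end{abstract}

\section{Introduction}

A response-adaptive design randomizes each new patient with probabilities that depend on the outcomes seen so far. The idea goes back to Thompson (1933) and Robbins (1952), and its theory is presented in Hu and Rosenberger (2006). Such a design is asked to reach a target allocation $\rho(\theta)$ that depends on an unknown parameter, to keep the allocation numbers $N_n$ close to $n\rho(\theta)$, and to remain hard to predict. This paper determines how far the last two demands are compatible.

{\em 1.1. Variability}. Hu and Rosenberger (2003) related the variability of $N_n$ to the power of the trial. Hu, Rosenberger and Zhang (2006) found a Cram\'er--Rao lower bound $\Sigma$ for the asymptotic variance of $N_n/\sqrt n$, and a design attaining it is called efficient. The doubly adaptive biased coin design (DBCD) of Hu and Zhang (2004) only approaches the bound. The efficient randomized-adaptive design (ERADE) of Hu, Zhang and He (2009) attains it for two treatments. Extensions to several treatments and to nonparametric targets are due to Alkhnefr, Hu and Zhai (2025), Yagouti, Degenne and Kaufmann (2026) and Baldi Antognini, Frieri and Zagoraiou (2026). These results concern the leading term of the variance and cannot tell one efficient design from another.

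{\em 1.2. Randomness}. The predictability of a design has been studied since Blackwell and Hodges (1957) and Efron (1971); see Atkinson (2014) for a review. For a known target, McNulty and Raban (2026) relate an exponential allocation rule to entropy-regularized optimization and control. For an unknown target, Zhang (2026) identified the optimal limits of the selection bias and the entropy, and constructed an efficient DBCD (EDBCD) attaining both. To first order this design cannot be improved.

Zhang (2026) cautions, however, that the dilemma may persist at a given sample size, and his simulations show that it does. With $200$ patients and two success rates equal to $0.9$, the normalized variances of DBCD, EDBCD and ERADE are $0.06$, $0.02$ and $0.01$, while their selection biases are $0.54$, $0.58$ and $0.60$. The question left open is: {\em for a given degree of randomness, how small can the variability be, and which design achieves it?} He also poses as an open problem the evaluation of the randomness of the drop-the-loser rule and its generalizations.

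{\em 1.3. Second-order theory}. In estimation, terms beyond the Cram\'er--Rao bound appear in Bhattacharyya (1946) and Efron (1975), and the second-order gain from bias in Levit (1980). An allocation vector is an unusual estimator of $n\rho(\theta)$. It changes by one unit vector at a time, it must be randomized, and it selects its own data. A second-order bound thus involves a control problem as well.

Keener (1984) found a link of this kind between second-order efficiency and Markov control in sequential design with finitely many hypotheses. Cai, Rosenbaum and Tankov (2017) bound small-cost tracking problems by time-average control problems. We also borrow the integration by parts behind the van Trees inequality (Gill and Levit, 1995), Woodroofe's (1989) use of Stein's identity in sequentially designed experiments, and the last-visit argument of Hu, Zhang and He (2009).

{\em 1.4. Objectives and organization}. Our main result says, in an averaged sense defined in Section 2, that the optimal second-order unbiased design satisfies
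\[
\ep_\theta\|N_n-n\rho(\theta)\|^2+\text{(penalty for predictability)}
=n\sigma^2(\theta)+\kappa(\theta)+J(\theta)+o(1).
\]
Here $n\sigma^2$ is the Cram\'er--Rao term, $\kappa$ is the cost of not knowing $\theta$, and $J$ is the cost of randomized steering when $\theta$ is known. The contributions are the following.

\begin{description}
\item[\rm (a)] A second-order lower bound is proved for all designs, with no regularity or structural assumption on the design.
\item[\rm (b)] A design attaining the bound is constructed for every penalty. This gives the exact frontier between variability and selection bias, and between variability and entropy.
\item[\rm (c)] The bound is evaluated in closed form at the two ends of the frontier.
\item[\rm (d)] The open problem on the drop-the-loser rule is solved, as is its entropy part for subcritical immigrated urns.
\end{description}

Section 2 gives the assumptions. The lower bound is in Section 3, the optimal design in Section 4 and the closed forms in Section 5. Section 6 treats urn designs, and Section 7 states the limitations of the results. The two long proofs are in the Appendix.

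\section{General assumptions}

There are $K\ge2$ treatments, and responses are observed without delay. Put $X_m=e_k$, the $k$th unit vector, if patient $m$ receives treatment $k$, and let $N_m=\sum_{j\le m}X_j$. Let $\mathscr F_m$ be generated by the first $m$ assignments and observed responses. A {\em design} is any sequence of $\mathscr F_m$-measurable probability vectors $p_m$, free of the unknown parameter, with $\pr(X_{m+1}=e_k\mid\mathscr F_m)=p_{m,k}$. Schemes with hidden randomization, such as urns, are included by integrating that randomization out.

\begin{condition}
The responses $\xi_{m,k}\in\mathbb R^d$ to treatment $k$ are i.i.d.\ natural sufficient statistics of a regular minimal exponential family, with mean $\theta_k$ and covariance matrix $V_k(\theta_k)$. The parameter $\theta=(\theta_1,\ldots,\theta_K)$ lies in a compact box $\BB$ inside the mean parameter space.
\end{condition}

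\begin{condition}
The target $\rho$ is three times continuously differentiable near $\BB$, with $\rho_k>0$ and $\sum_k\rho_k=1$.
\end{condition}

Conditions A and B are assumed except in Section 6. Let $\widehat\theta_m$ be the point of $\BB$ nearest to the vector of sample means, a fixed value being used for a treatment not yet observed. We often drop the argument $\theta$. Define
\[
G_k=\frac1{\rho_k}\frac{\partial\rho}{\partial\theta_k'},\qquad
Gu=\sum_kG_ku_k,\qquad \Sigma=\sum_k\rho_kG_kV_kG_k'.
\]
The matrix $\Sigma$ is the bound of Hu, Rosenberger and Zhang (2006).

Allocation errors lie in $\HH=\{x\in\mathbb R^K:\sum_kx_k=0\}$. We measure them with $\langle x,y\rangle=x'A(\theta)y$ and $\|x\|^2=\langle x,x\rangle$, where $A$ is any continuously differentiable positive definite matrix function. The choice $\|x\|^2=\sum_kx_k^2/\rho_k$ is called the {\em Pearson norm}. Euclidean norms are written $|\cdot|$. With $\sigma^2=\tr(A\Sigma)$, the excess mean squared error and the bias of a design are
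\[
\mathcal E_m(\theta)=\ep_\theta\|N_m-m\rho\|^2-m\sigma^2,\qquad
b_m(\theta)=\ep_\theta N_m-m\rho .
\]

Let $H(p)=-\sum_kp_k\log p_k$. As in Zhang (2026), the selection bias and the entropy are
\[
SB_n=\frac1n\sum_{m=0}^{n-1}\ep_\theta\max_kp_{m,k},\qquad
Ent_n=\frac1n\sum_{m=0}^{n-1}\ep_\theta H(p_m).
\]
A {\em penalty} is a continuous function $\varphi(p,\theta)\ge0$ that is Lipschitz in $\theta\in\BB$, uniformly in the probability vector $p$. The main examples, for $\lambda\ge0$, are
\begin{equation}\label{penalties}
\lambda\max_kp_k,\qquad \lambda\{\log K-H(p)\},\qquad \lambda\|p-\rho\|^2 .
\end{equation}

A design can always be tuned to a single value of $\theta$, so a lower bound must involve neighbouring values. A {\em weight} is a continuously differentiable probability density $\pi$, compactly supported in the interior of $\BB$, with $\int|\nabla\pi|^2/\pi<\infty$. Its support may be arbitrarily small. Integrals $\int g\pi$ are taken over $\theta$, and $\ep=\int\ep_\theta(\cdot)\pi$. We average over time in the same way as $SB_n$ and $Ent_n$ do, and evaluate a design by
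\begin{equation}\label{criterion}
\mathcal L_n(\pi)=\int\frac1n\sum_{m=0}^{n-1}\big\{\mathcal E_m(\theta)+\ep_\theta\varphi(p_m,\theta)\big\}\,\pi .
\end{equation}
The design is {\em second-order unbiased} if $\bar b_n=n^{-1}\sum_{m<n}b_m$ tends to $0$ weakly in $L^2(\pi)$ for every weight $\pi$. This holds if $b_m\to0$ locally uniformly. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{The second-order lower bound}

{\em 3.1. An exact identity}. Let $U_{m,k}=\sum_{j\le m}X_{j,k}(\xi_{j,k}-\theta_k)$, let $U_m=(U_{m,1},\ldots,U_{m,K})$, and put
\[
R_m=N_m-m\rho-GU_m .
\]
With $\tau_k=\tr(G_k'AG_kV_k)$, define $\beta_\pi(\theta)\in\HH$ on $\{\pi>0\}$ by
\[
\langle\beta_\pi,x\rangle=\frac1\pi\sum_k\operatorname{div}_{\theta_k}(\pi V_kG_k'Ax)+\frac12\sum_k\tau_kx_k,\qquad x\in\HH .
\]
This function belongs to $L^2(\pi)$ and does not depend on the design.

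\begin{theorem}\label{thId}
For every design, every weight and every $m$,
\begin{equation}\label{identity}
\int\mathcal E_m\pi=\ep\|R_m\|^2-2\int\langle\beta_\pi,b_m\rangle\pi
=\ep\|R_m-\beta_\pi\|^2-\int\|\beta_\pi\|^2\pi .
\end{equation}
\end{theorem}

So the whole excess over the Cram\'er--Rao term is carried by $R_m$. This process is a controlled random walk: when treatment $k$ is given, it moves by an independent copy of
\begin{equation}\label{step}
\Delta_k=e_k-\rho-G_k(\xi_{1,k}-\theta_k)\in\HH .
\end{equation}
The experimenter cannot observe $R_m$, because it depends on $\theta$.

{\em 3.2. The two constants}. Suppose first that $\theta$ is known. Start a walk at $Y_0=z\in\HH$. At time $t$ a {\em policy} chooses $p_t$ as a function of the past treatments and responses, a treatment $k$ is drawn from $p_t$, and the walk moves by a copy of $\Delta_k$. Let
\[
c_t=\|Y_t\|^2+\varphi(p_t,\theta),\qquad
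W_T(z,\theta)=\min_{\rm policies}\ep_\theta\sum_{t<T}c_t,\qquad
w_T(\theta)=\inf_zW_T(z,\theta).
\]
The sequence $w_T$ is superadditive, and $w_T\le CT$ by Lemma \ref{lemDrift}. The {\em steering constant} is
\begin{equation}\label{defJ}
J(\theta)=\lim_{T\to\infty}w_T(\theta)/T=\sup_Tw_T(\theta)/T .
\end{equation}

For $u=(u_1,\ldots,u_K)\in\mathbb R^{Kd}$ write $u/\rho=(u_k/\rho_k)_k$, and define the quadratic map
\begin{equation}\label{defQ}
Q(u)=\frac12\rho''\Big[\frac u\rho,\frac u\rho\Big]-\sum_k\frac{(Gu)_k}{\rho_k}\,G_ku_k .
\end{equation}
The second term reflects the dependence of the sample sizes on the estimates. Let $\zeta$ be centred normal with covariance $\operatorname{diag}(\rho_1V_1,\ldots,\rho_KV_K)$. Put $\bar Q=\ep_\theta Q(\zeta)$. The {\em curvature constant} is
\[
\kappa(\theta)=\ep_\theta\|Q(\zeta)-\bar Q\|^2 .
\]
It depends on neither the design nor the penalty.

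\begin{theorem}\label{thLB}
For every penalty and every weight,
\begin{equation}\label{LB}
\liminf_{n\to\infty}\ \inf_{\rm designs}\mathcal L_n(\pi)\ \ge\ \int\big(\kappa+J-\|\beta_\pi\|^2\big)\pi .
\end{equation}
Every second-order unbiased design satisfies
\begin{equation}\label{LBunb}
\liminf_{n\to\infty}\mathcal L_n(\pi)\ \ge\ \int(\kappa+J)\,\pi .
\end{equation}
\end{theorem}

Since $\pi$ is arbitrary, \eqref{LBunb} is a local statement. If the integrand in \eqref{criterion} converges locally uniformly for a second-order unbiased design, its limit is at least $\kappa(\theta)+J(\theta)$ for almost every $\theta$. The extra term in \eqref{LB} is the gain that bias can bring for the particular weight $\pi$.

{\em 3.3. Proofs}. Theorem \ref{thLB} is proved in the Appendix.

{\bf Proof of Theorem \ref{thId}.} The allocation probabilities do not involve $\theta$, so the score for $\theta_k$ is $V_k^{-1}U_{m,k}$. Hence
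\[
\ep_\theta[N_mU_{m,k}']=\frac{\partial\ep_\theta N_m}{\partial\theta_k'}V_k
=\Big(m\rho_kG_k+\frac{\partial b_m}{\partial\theta_k'}\Big)V_k .
\]
The $U_{m,k}$ are orthogonal martingales with $\ep_\theta[U_{m,k}U_{m,k}']=V_k\ep_\theta N_{m,k}$. Thus $\ep_\theta\|GU_m\|^2=m\sigma^2+\sum_k\tau_kb_{m,k}$. Substituting in
\[
\|N_m-m\rho\|^2=\|R_m\|^2+2\langle N_m-m\rho,GU_m\rangle-\|GU_m\|^2
\]
gives
\[
\mathcal E_m=\ep_\theta\|R_m\|^2+2\sum_k\tr\Big(G_k'A\frac{\partial b_m}{\partial\theta_k'}V_k\Big)-\sum_k\tau_kb_{m,k}.
\]
Integration by parts against $\pi$ yields the first equality in \eqref{identity}. The second follows from $\ep_\theta R_m=b_m$. $\Box$

\section{Second-order efficient designs}

Call $\theta$ {\em nonlattice} if the supports of $\Delta_1,\ldots,\Delta_K$ together generate a dense subgroup of $\HH$.

\begin{condition}
Lebesgue almost every $\theta\in\BB$ is nonlattice.
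\end{condition}

This condition allows discrete responses; see Example \ref{ex1}. For $z\in\HH$ let $k(z)$ be the first index minimizing $z_k/\rho_k$. Put
\[
f(z)=\Lambda\Big(\sum_kz_k^2/\rho_k\Big)^{3/2},
\]
where $\Lambda$ is any constant large enough for Lemma \ref{lemDrift}. Let $\oW_T(z,\theta)$ be the minimum of $\ep_\theta[\sum_{t<T}c_t+f(Y_T)]$. It is computed from $\oW_0=f$ and
\begin{equation}\label{bellman}
\oW_{t}(y)=\|y\|^2+\min_p\Big\{\varphi(p,\theta)+\sum_kp_k\ep_\theta\oW_{t-1}(y+\Delta_k)\Big\}.
\end{equation}
These functions are continuous with polynomial growth, so a minimizer can be chosen measurably in $(y,\theta)$. As usual in finite-horizon dynamic programming, the resulting policy is optimal among all policies.

\medskip\noindent\hrulefill
\begin{procedure}
A second-order efficient DBCD. The inputs are a penalty $\varphi$ and a Lipschitz function $\beta:\BB\to\HH$, the intended bias. The default is $\beta=0$. Start with $m=0$.
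\begin{enumerate}\rm
\item Set $T=\lceil\log(m+3)\rceil$ and
\[
z=N_m-m\rho(\widehat\theta_m)+\bar Q(\widehat\theta_m)-\beta(\widehat\theta_m).
\]
In Steps 2 and 3, everything that depends on $\theta$ is evaluated at $\widehat\theta_m$.
\item {\em Free block.} If $\|z\|\le T^2$, put $y=z$. For $t=T,T-1,\ldots,1$, randomize the next patient with the minimizer in \eqref{bellman}, and then add the observed step \eqref{step} to $y$.
\item {\em Forced block.} If $\|z\|>T^2$, give treatment $k(z)$ to the next $T$ patients.
\item Replace $m$ by $m+T$ and return to Step 1.
\end{enumerate}
\end{procedure}
\noindent\hrulefill\medskip

For the entropy penalty in \eqref{penalties} with $\lambda>0$, Step 2 is fully randomized, with
\[
p_k\propto\exp\{-\lambda^{-1}\ep_{\widehat\theta_m}\oW_{t-1}(y+\Delta_k)\}.
\]
The procedure uses neither the weight nor the final sample size.

\begin{theorem}\label{thAtt}
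Under Condition C, for every penalty and every weight, Procedure A has $\bar b_n\to\beta$ weakly in $L^2(\pi)$ and
\[
\lim_{n\to\infty}\mathcal L_n(\pi)=\int\big(\kappa+J+\|\beta-\beta_\pi\|^2-\|\beta_\pi\|^2\big)\pi .
\]
In particular, the design with $\beta=0$ is second-order unbiased and attains \eqref{LBunb} for all weights simultaneously.
\end{theorem}

Lipschitz functions are dense in $L^2(\pi)$. Theorems \ref{thLB} and \ref{thAtt} therefore give the exact optimum over all designs.

\begin{corollary}\label{corExact}
Under Condition C,
\[
\lim_{n\to\infty}\ \inf_{\rm designs}\mathcal L_n(\pi)=\int\big(\kappa+J-\|\beta_\pi\|^2\big)\pi .
\]
\end{corollary}

\begin{remark}\label{remFrontier}\rm
(The frontier.) Take $\varphi=\lambda\varphi_0$, and write $\mathcal L_n=\mathcal V_n+\lambda\mathcal P_n$. Here $\mathcal V_n$ is the average excess error and $\mathcal P_n$ is the average predictability, for example $\int SB_n\pi$. Let $\mathcal C(\lambda)$ be the right side of \eqref{LBunb}, a concave function of $\lambda$. Every second-order unbiased design lies asymptotically on or above all the lines $\mathcal V+\lambda\mathcal P=\mathcal C(\lambda)$. Suppose that Condition C holds and $\mathcal C$ is differentiable at $\lambda>0$. Comparing with the lines for $\lambda\pm\epsilon$ shows that Procedure A with $\beta=0$ has
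\[
(\mathcal V_n,\mathcal P_n)\to\big(\mathcal C(\lambda)-\lambda\mathcal C'(\lambda),\ \mathcal C'(\lambda)\big).
\]
The envelope of these lines is thus the frontier between variability and randomness.
\end{remark}

\begin{remark}\rm
(Computation.) Let $\ow_T=\sup_z\{\oW_T(z)-f(z)\}$. By Lemma \ref{lemControl}, $w_T/T\le J\le\ow_T/T$ for all $T$, and both bounds converge to $J$ at nonlattice points. For two treatments the recursions are one-dimensional.
\end{remark}

\section{Explicit forms of the bound}

In this section $\|\cdot\|$ is the Pearson norm.

{\em 5.1. Nearly random designs}. Put $\nu(\theta)=K-1+\sigma^2(\theta)$.

\begin{theorem}\label{thWeak}
If $\varphi=\lambda\|p-\rho\|^2$, then $J\ge\nu\sqrt\lambda$ for all $\lambda>0$, and $J\le\nu\sqrt\lambda+C\lambda^{-1/2}$ for $\lambda\ge1$.
\end{theorem}

\begin{corollary}\label{corHyp}
For any design let $\mathcal P=\limsup_nn^{-1}\sum_{m<n}\ep\|p_m-\rho\|^2$. Then
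\begin{equation}\label{hyperbola}
\liminf_{n\to\infty}\frac1n\sum_{m<n}\int\mathcal E_m\pi\ \ge\ \int\big(\kappa-\|\beta_\pi\|^2\big)\pi+\frac{(\int\nu\pi)^2}{4\mathcal P}.
\end{equation}
\end{corollary}

This follows from \eqref{LB} by optimizing over $\lambda$. By the upper bound in Theorem \ref{thWeak}, the hyperbola describes the frontier for this penalty up to $O(\mathcal P)$ as $\mathcal P\to0$.

If $N_n/n\to\rho$ in probability and $Ent_n\to H(\rho)$ for all $\theta$, then $\mathcal P=0$ by Theorem 4.2(c) of Zhang (2026). Hence the EDBCD, although efficient, has an unbounded second-order term.

For two treatments, the last term of \eqref{hyperbola} corresponds locally to an extra variance of $N_{n,1}$ equal to
\[
\frac{(\rho_1\rho_2+\Sigma_{11})^2}{4\,\ep(p_{m,1}-\rho_1)^2}.
\]
In the example of Section 1.2 the leading term is $200\,\Sigma_{11}=1.39$. If the coin deviates from $1/2$ by $0.1$ in root mean square, the extra term is $1.65$. So the second-order term need not be small at realistic sample sizes.

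{\em 5.2. Separable targets}. Let $d=1$ and $\rho_k=\psi_k(\theta_k)/\sum_j\psi_j(\theta_j)$, with $\psi_k$ positive and three times continuously differentiable. Define
\[
\ell_k=\psi_k'/\psi_k,\qquad \omega_k=\ell_k^2-\ell_k',\qquad
D_k=1-\ell_k(\xi_{1,k}-\theta_k),\qquad \mu_k=\tfrac12\ep_\theta D_k^2 .
\]

\begin{theorem}\label{thSep}
For a separable target, $\Delta_k=D_k(e_k-\rho)$ and
\[
\bar Q=-\frac12\sum_k\omega_kV_k(e_k-\rho),\qquad
\kappa=\frac12\sum_k\frac{1-\rho_k}{\rho_k}\,\omega_k^2V_k^2 .
\]
If $\varphi=0$ and each $D_k$ is positive and non-arithmetic, then
\begin{equation}\label{J0}
J=\sum_k\frac{(1-\rho_k)^2}{\rho_k}\Big\{\frac{\ep_\theta D_k^3}3-(1-\rho_k)\mu_k^2\Big\}+\sum_{k\ne l}\rho_k\rho_l\mu_k\mu_l .
\end{equation}
\end{theorem}

\begin{example}\label{ex1}\rm
Let the responses be binary. For the target $\psi_k=\sqrt{\theta_k}$ of Rosenberger et al.\ (2001),
\[
D_k=\frac32-\frac{\xi_{1,k}}{2\theta_k},\qquad
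\kappa=\frac9{32}\sum_k\frac{1-\rho_k}{\rho_k}\Big(\frac{1-\theta_k}{\theta_k}\Big)^2 .
\]
The variable $D_k$ is non-arithmetic when $\theta_k$ is irrational, so Condition C holds. It is positive when $\theta_k>1/3$.

For the Neyman target $\psi_k=\sqrt{\theta_k(1-\theta_k)}$, the two values of $D_k$ are $(3-4\theta_k)/(2-2\theta_k)$ and $(4\theta_k-1)/(2\theta_k)$. Their ratio is irrational for all but countably many $\theta_k$, so Condition C holds again. They are positive when $1/4<\theta_k<3/4$.

For the urn target $\psi_k=1/(1-\theta_k)$ we have $\kappa=0$. The steps lie on a lattice, so Theorem \ref{thLB} applies but Theorem \ref{thAtt} does not.
\end{example}

{\em 5.3. Proofs}. We use $\langle y,e_k-\rho\rangle=y_k/\rho_k$ for $y\in\HH$. In particular, $\|e_k-\rho\|^2=1/\rho_k-1$, and $\langle e_k-\rho,e_l-\rho\rangle=-1$ for $k\ne l$.

{\bf Proof of Theorem \ref{thWeak}.} The mean step at time $t$ is $u_t=p_t-\rho$, and $\sum_k\rho_k\ep_\theta\|\Delta_k\|^2=\nu$. Choose $\delta\in\HH$ with $\langle\delta,u\rangle=\sum_ku_k\ep_\theta\|\Delta_k\|^2$ for all $u\in\HH$. The function $g(y)=\|y\|^2-\langle\delta,y\rangle$ is bounded below, and $g(Y_t)$ has conditional drift $2\langle Y_t,u_t\rangle+\nu$. Therefore, for every policy,
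\begin{equation}\label{square}
\ep_\theta\sum_{t<S}c_t=S\nu\sqrt\lambda+\sum_{t<S}\ep_\theta\|Y_t+\sqrt\lambda\,u_t\|^2+\sqrt\lambda\,\{g(Y_0)-\ep_\theta g(Y_S)\}.
\end{equation}
Take a starting point and a policy whose $T$-step cost is at most $w_T+1\le CT$. Some $S\in[(1-\epsilon)T,T)$ has $\ep_\theta\|Y_S\|^2\le C/\epsilon$. Then \eqref{square} gives $w_T\ge(1-\epsilon)T\nu\sqrt\lambda-O(1)$, which proves the lower bound.

For the upper bound, choose $a>0$ so that $\rho+u$ is a probability vector whenever $u\in\HH$ and $\|u\|\le a$. Start at $0$ and use $u_t=-Y_t\min(\lambda^{-1/2},a/\|Y_t\|)$. The drift of $\|Y_t\|^6$ is at most
\[
-6\|Y_t\|^5\min(\lambda^{-1/2}\|Y_t\|,a)+C(1+\|Y_t\|^4)
\le-3\|Y_t\|^5\min(\lambda^{-1/2}\|Y_t\|,a)+C\lambda .
\]
The inequality is seen by separating the cases $\|Y_t\|\le M\lambda^{1/4}$ and $\|Y_t\|>M\lambda^{1/4}$ for a large constant $M$. So the time average of $\ep_\theta[\|Y_t\|^5;\|Y_t\|>a\sqrt\lambda]$ is at most $C\lambda$. Since $\|Y_t+\sqrt\lambda u_t\|\le\|Y_t\|I\{\|Y_t\|>a\sqrt\lambda\}$, the middle sum in \eqref{square} is at most $CS\lambda^{-1/2}$. $\Box$

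\medskip
{\bf Proof of Theorem \ref{thSep}.} Differentiation gives $G_k=\ell_k(e_k-\rho)$. With $a_k=\ell_ku_k/\rho_k$ and $\bar a=\sum_k\rho_ka_k$, the two terms of \eqref{defQ} are
\[
\frac12\sum_k\rho_k\Big\{\ell_k'\frac{u_k^2}{\rho_k^2}+(a_k-\bar a)^2\Big\}(e_k-\rho)
\quad\text{and}\quad
-\sum_k\rho_ka_k(a_k-\bar a)(e_k-\rho).
\]
As $\sum_k\rho_k(e_k-\rho)=0$, their sum is $Q(u)=-\frac12\sum_k\omega_k\rho_k^{-1}u_k^2(e_k-\rho)$. The formulas for $\bar Q$ and $\kappa$ follow.

Under the remaining assumptions $\theta$ is nonlattice, so $J=\lim_TW_T(0)/T$ by Lemma \ref{lemControl}. Write $Y_t=\sum_kI_{t,k}(e_k-\rho)$, where $I_{t,k}$ is the sum of the copies of $D_k$ used so far. Define the index
\[
\Gamma_{t,k}=\{I_{t,k}+(1-\rho_k)\mu_k\}/\rho_k .
\]
Using treatment $k$ increases $\|Y_t\|^2$ by $2\Gamma_{t,k}-2\sum_jI_{t,j}$ in conditional mean, and $\ep_\theta\sum_jI_{t,j}=t$ under every policy. If $k_s$ is the treatment used at time $s$, it follows that
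\[
\ep_\theta\|Y_t\|^2=2\ep_\theta\sum_{s<t}\Gamma_{s,k_s}-t(t-1).
\]
Draw the successive values of each index in advance. They form $K$ independent increasing renewal sequences with rates $\rho_k$. The last sum is at least the sum of the $t$ smallest points of their union, with equality if the least index is always chosen. So this rule is optimal for every $t$, as in the deteriorating case of the bandit problem (Gittins, 1979).

When the rule uses a point $x$ of sequence $k$, each other index has the form $x+O_j(x)/\rho_j$. By the renewal theorem, $O_j(x)$ converges as $x\to\infty$, in law and in all moments, to a variable $O_j$ with density $\pr_\theta(D_j>y)$, and ties have vanishing probability. The mean of $O_j$ is $\mu_j$ and its second moment is $\ep_\theta D_j^3/3$. Sequence $k$ is independent of the others and has $\rho_kx+O(1)$ points below $x$ in expectation. Hence the expected cost of all points below $x$ is
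\[
x\,\ep_\theta\Big\|\sum_j\big\{O_jI\{\chi\ne j\}-(1-\rho_j)\mu_j\big\}(e_j-\rho)\Big\|^2+o(x),
\]
where $\chi$ has law $\rho$ and $\chi,O_1,\ldots,O_K$ are independent. The number of points below $x$ lies within $(1\pm\epsilon)x$ except with exponentially small probability. So the coefficient of $x$ equals $J$. Expanding the square gives \eqref{J0}. $\Box$

\section{Degree of randomness of urn designs}

Zhang (2026) proved that a design with limiting allocation $\rho$ has $\liminf SB_n\ge\max_k\rho_k$ and $\limsup Ent_n\le H(\rho)$. We now treat the urns for which he left the attainment of these bounds open. In this section the parameter is fixed, and $\ep$ is the expectation under it.

{\em 6.1. The drop-the-loser rule}. The urn of Ivanova (2003) holds $a\ge1$ immigration balls, and balls of $K$ treatment types. A drawn immigration ball is returned together with one new ball of each type. A drawn ball of type $k$ assigns treatment $k$, and is discarded if the response is a failure, which has probability $q_k>0$. The limiting allocation is $\rho_k\propto1/q_k$.

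For nonempty $S\subset\{1,\ldots,K\}$ let $\Pi_S$ be independent Poisson variables with means
\[
a\int_0^\infty\prod_{k\in S}e^{-q_kt}\prod_{k\notin S}(1-e^{-q_kt})\,dt,
\]
and put $B_k=\sum_{S\ni k}\Pi_S$.

\begin{theorem}\label{thDL}
Whether or not the immigration draws are observed, the drop-the-loser rule has
\[
\lim_nSB_n=\frac{\ep\max_kB_k}{\sum_ka/q_k}>\max_k\rho_k .
\]
If $K=2$ and $q_1=q_2=q$, the limit is $\frac12+\frac14e^{-a/q}\{I_0(a/q)+I_1(a/q)\}$, where $I_0$ and $I_1$ are the modified Bessel functions. It increases strictly as the success rate decreases.
\end{theorem}

The last assertion confirms the behaviour seen in the simulations of Hu and Rosenberger (2003).

{\em 6.2. Immigrated urns}. In the model of Zhang et al.\ (2011), an immigration draw adds the vector $a(\widehat\theta)$ of treatment balls, where $\widehat\theta$ is a vector of modified sample means. A drawn ball of type $k$ is removed, and a response-dependent vector $D^{(k)}$ of balls is added. Drawing probabilities are proportional to the positive parts of the ball counts. The model contains the generalized drop-the-loser rule of Zhang et al.\ (2007).

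We assume that immigration balls are present, and that the components of $a(\cdot)$ are smooth and bounded away from $0$ and $\infty$. We also assume that $D^{(k)}_k\ge-C$, that $D^{(k)}_j\ge0$ for $j\ne k$, and that the responses and the $D^{(k)}$ have finite moments of some order above two. The urn is {\em subcritical} if the matrix $\mathsf H=(\ep D^{(k)}_j)_{k,j}$ has all row sums below $1$. In that case Zhang et al.\ (2011, Corollary 2.1) prove that $N_n/n$ tends almost surely to a vector $v$ with positive components. Consequently $\widehat\theta\to\theta$ almost surely.

\begin{theorem}\label{thIMU}
Every subcritical immigrated urn has $\limsup_nEnt_n<H(v)$.
\end{theorem}

{\em 6.3. Proofs}.

{\bf Proof of Theorem \ref{thDL}.} Immigration does not change the differences between the treatment ball counts. These differences are therefore determined by the initial urn and the observed failures. Whatever the number of immigration draws, a type with the most balls is the most likely next treatment. So guessing such a type is optimal for both observers.

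Use Ivanova's embedding, in which each ball is drawn at the times of its own unit-rate Poisson process. Cohorts of one ball of each type then arrive at rate $a$, and a ball of type $k$ lives for an exponential time with rate $q_k$. The counts form an irreducible Markov chain. Marking each cohort by its set of survivors shows that the stationary law is that of $(B_k)$, with $\ep B_k=a/q_k$. In state $B$, patients are assigned at rate $\sum_kB_k$ and guessed correctly at rate $\max_kB_k$. The ergodic theorem and bounded convergence give the limit. The inequality is strict because $\pr(B_l>B_k)>0$ for all $l\ne k$.

In the symmetric two-treatment case put $x=a/q$. Then $B_1-B_2$ is the difference of two independent Poisson variables with mean $x/2$, and takes the value $j$ with probability $e^{-x}I_{|j|}(x)$. The recurrence $2jI_j=x(I_{j-1}-I_{j+1})$ gives $\ep|B_1-B_2|=xe^{-x}\{I_0(x)+I_1(x)\}$. The formula follows from $\ep\max_kB_k=x+\frac12\ep|B_1-B_2|$. Finally, the derivative of $e^{-x}\{I_0(x)+I_1(x)\}$ is $-e^{-x}I_1(x)/x<0$. $\Box$

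\medskip
{\bf Proof of Theorem \ref{thIMU}.} Let $B(m)$ be the vector of treatment ball counts after $m$ patients, and let $\iota_m$ be the number of immigration draws just before patient $m$. Then
\[
B(m)-B(m-1)=\iota_ma(\widehat\theta_{m-1})+\sum_kX_{m,k}(D_m^{(k)}-e_k).
\]
The counts are bounded below by a constant $-C_1$, so $\iota_m$ has uniformly geometric conditional tails. Put $S_m=\sum_k\{B_k(m)+C_1\}$. When $S_{m-1}$ is large, the conditional mean of $\iota_m$ is $O(1/S_{m-1})$, and subcriticality makes the drift of $S_m$ at most $-c$. Hence $\ep S_m^2-\ep S_{m-1}^2\le-c\,\ep S_{m-1}+C$, and
\begin{equation}\label{urntight}
n^{-1}\sum_{m<n}\ep|B(m)|\le C .
\end{equation}

Since $\ep N_n/n\to v$, the difference $H(v)-Ent_n$ equals the average Kullback--Leibler divergence of $p_m$ from $v$, up to $o(1)$. Suppose that it tends to $0$ along a subsequence. Fix $T$ and choose $m$ uniformly from $\{0,\ldots,n-1\}$. By Pinsker's inequality and stepwise coupling, the next $T$ assignments and responses converge in total variation to those of independent randomization with probabilities $v$.

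Take $w\ne0$ orthogonal to $a(\theta)$. Then $w'\{B(m+T)-B(m)\}$ converges in law to a sum of $T$ independent copies of $w'(D^{(\chi)}-e_\chi)$, where $\chi$ has law $v$. This summand is not almost surely zero, because $(\mathsf H-I)w\ne0$. So the sums are not tight as $T\to\infty$, which contradicts \eqref{urntight}. $\Box$

\section{Concluding remarks}

At second order, the problem of response-adaptive randomization separates into a statistical part and a control part. The statistical part $\kappa$ is the same at every level of randomness. The whole trade-off is contained in $J$, which is computed as if the parameter were known, and a plug-in design attains the sum.

The results have three limitations. First, attainment is proved for the averaged criterion \eqref{criterion}, and not for each $n$ and $\theta$ separately. A design judged at one final sample size only may postpone its corrections, and we have not determined the optimum for that problem. Second, when Condition C fails the lower bound remains valid, but we do not claim that it is sharp. Third, for immigrated urns other than the drop-the-loser rule we have settled the entropy in the subcritical case, but not the selection bias.

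\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Alkhnefr, N., Hu, F. and Zhai, G. (2025). Efficient randomized adaptive designs for multi-arm clinical trials. {\em Stat. Methods Med. Res.} 34.
\item Atkinson, A. C. (2014). Selecting a biased-coin design. {\em Statist. Sci.} 29, 144--163.
\item Baldi Antognini, A., Frieri, R. and Zagoraiou, M. (2026). A general theory of nonparametric response-adaptive randomization. arXiv:2611.20965.
\item Bhattacharyya, A. (1946). On some analogues of the amount of information and their use in statistical estimation. {\em Sankhy\=a} 8, 1--14.
\item Blackwell, D. and Hodges, J. L. (1957). Design for the control of selection bias. {\em Ann. Math. Statist.} 28, 449--460.
\item Cai, J., Rosenbaum, M. and Tankov, P. (2017). Asymptotic lower bounds for optimal tracking: a linear programming approach. {\em Ann. Appl. Probab.} 27, 2455--2514.
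\item Efron, B. (1971). Forcing a sequential experiment to be balanced. {\em Biometrika} 58, 403--417.
\item Efron, B. (1975). Defining the curvature of a statistical problem (with applications to second order efficiency). {\em Ann. Statist.} 3, 1189--1242.
\item Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. {\em Bernoulli} 1, 59--79.
\item Gittins, J. C. (1979). Bandit processes and dynamic allocation indices. {\em J. Roy. Statist. Soc. B} 41, 148--177.
\item Hall, P. and Heyde, C. C. (1980). {\em Martingale Limit Theory and Its Application}. Academic Press.
\item Hu, F. and Rosenberger, W. F. (2003). Optimality, variability, power: evaluating response-adaptive randomization procedures for treatment comparisons. {\em J. Amer. Statist. Assoc.} 98, 671--678.
\item Hu, F. and Rosenberger, W. F. (2006). {\em The Theory of Response-Adaptive Randomization in Clinical Trials}. Wiley.
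\item Hu, F., Rosenberger, W. F. and Zhang, L.-X. (2006). Asymptotically best response-adaptive randomization procedures. {\em J. Statist. Plann. Inference} 136, 1911--1922.
\item Hu, F. and Zhang, L.-X. (2004). Asymptotic properties of doubly adaptive biased coin designs for multitreatment clinical trials. {\em Ann. Statist.} 32, 268--301.
\item Hu, F., Zhang, L.-X. and He, X. (2009). Efficient randomized-adaptive designs. {\em Ann. Statist.} 37, 2543--2560.
\item Ivanova, A. (2003). A play-the-winner-type urn design with reduced variability. {\em Metrika} 58, 1--13.
\item Keener, R. (1984). Second order efficiency in the sequential design of experiments. {\em Ann. Statist.} 12, 510--532.
\item Levit, B. Y. (1980). On asymptotic minimax estimates of the second order. {\em Theory Probab. Appl.} 25, 552--568.
\item McNulty, Z. and Raban, D. (2026). Self-balancing sequential sampling: fast convergence with controlled predictability. arXiv:2607.20818.
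\item Robbins, H. (1952). Some aspects of the sequential design of experiments. {\em Bull. Amer. Math. Soc.} 58, 527--535.
\item Rosenberger, W. F., Stallard, N., Ivanova, A., Harper, C. N. and Ricks, M. L. (2001). Optimal adaptive designs for binary response trials. {\em Biometrics} 57, 909--913.
\item Thompson, W. R. (1933). On the likelihood that one unknown probability exceeds another in view of the evidence of two samples. {\em Biometrika} 25, 285--294.
\item Woodroofe, M. (1989). Very weak expansions for sequentially designed experiments: linear models. {\em Ann. Statist.} 17, 1087--1102.
\item Yagouti, R., Degenne, R. and Kaufmann, E. (2026). On response-adaptive targeting strategies for multi-treatment experiments. arXiv:2606.17777.
\item Zhang, L.-X. (2026). Efficient doubly adaptive biased coin designs for multiple treatments. arXiv:2607.17176.
\item Zhang, L.-X., Chan, W. S., Cheung, S. H. and Hu, F. (2007). A generalized drop-the-loser urn for clinical trials with delayed responses. {\em Statist. Sinica} 17, 387--409.
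\item Zhang, L.-X., Hu, F., Cheung, S. H. and Chan, W. S. (2011). Immigrated urn models: theoretical properties and applications. {\em Ann. Statist.} 39, 643--671.
\end{list}}

\appendix
\section{Proofs of the main theorems}

All moments of the responses are bounded uniformly on $\BB$. By Burkholder's inequality (Hall and Heyde, 1980, Theorem 2.10), for every design, every $r\ge2$ and all $i<j$,
\begin{equation}\label{burk}
\sup_{\theta\in\BB}\ep_\theta|U_j-U_i|^r\le C_r(j-i)^{r/2}.
\end{equation}
Write
\[
Z_m=N_m-m\rho(\widehat\theta_m),\qquad h_m=Q(U_m/\sqrt m)-\bar Q .
\]
We need four lemmas. The first two show that $R_m$ is the observable $Z_m$ plus a fluctuation that no design can use. The other two concern the controlled walk.

\begin{lemma}\label{lemExp}
Let $0<a\le1/20$, let $\theta\in\operatorname{supp}\pi$, and let $m$ be large. On the event $A_m=\{|U_m|+\|N_m-m\rho\|\le m^{1/2+a}\}$,
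\[
\|R_m-Z_m\|\le Cm^{2a},\qquad
\|R_m-Z_m-\bar Q-h_m\|\le Cm^{a-1/2}(m^{2a}+\|Z_m\|).
\]
\end{lemma}

{\bf Proof.} On $A_m$ we have $N_{m,k}\ge cm$ and the sample means lie in $\BB$. So $\widehat\theta_{m,k}-\theta_k=U_{m,k}/N_{m,k}$. By Taylor's formula,
\begin{align*}
R_m-Z_m&=m\{\rho(\widehat\theta_m)-\rho\}-GU_m\\
&=-\sum_k\frac{N_{m,k}-m\rho_k}{N_{m,k}}G_kU_{m,k}
+\frac m2\rho''[\widehat\theta_m-\theta,\widehat\theta_m-\theta]+O(m^{3a-1/2}).
\end{align*}
This is $O(m^{2a})$. Replacing each denominator $N_{m,k}$ by $m\rho_k$ changes it by $O(m^{3a-1/2})$. Replacing $N_m-m\rho=GU_m+R_m$ by $GU_m$ then changes it by $O(m^{a-1/2}\|R_m\|)$, where $\|R_m\|\le\|Z_m\|+Cm^{2a}$. What remains is $Q(U_m/\sqrt m)$. $\Box$

\begin{lemma}\label{lemOrth}
The following hold as $m\to\infty$, uniformly over designs with $\ep\|N_m-m\rho\|^2\le C_0m$.
\begin{description}
\item[\rm (i)] If $g\in C^1(\BB)$ and $S$ is a real $\mathscr F_m$-measurable statistic, free of $\theta$, then
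\[
|\ep[g(\theta)Sh_m]|\le C_g\,m^{-1/2}(\ep S^2)^{1/2}.
\]
\item[\rm (ii)] $\int\|\ep_\theta h_m\|^2\pi=O(1/m)$.
\item[\rm (iii)] $\ep\|h_m\|^2\to\int\kappa\pi$.
\end{description}
\end{lemma}

{\bf Proof.} Index the scalar coordinates of $\theta$ and $U=U_m$ by $i,j$, and let $k_i$ be the treatment to which coordinate $i$ belongs. Put $V=\operatorname{diag}(V_1,\ldots,V_K)$. Then $h_m$ is a linear combination, with $C^1$ coefficients, of the variables
\begin{equation}\label{split}
\frac{U_iU_j}m-\rho_{k_i}V_{ij}
=\frac{U_iU_j-N_{m,k_i}V_{ij}}m+\Big(\frac{N_{m,k_i}}m-\rho_{k_i}\Big)V_{ij}.
\end{equation}
The first term on the right has $\ep_\theta$-mean zero, and the second has $L^2$ norm $O(m^{-1/2})$. This proves (ii).

The likelihood $L$ satisfies $UL=V\nabla L$. Also, $\partial U_j/\partial\theta_l$ is $-N_{m,k_j}$ for $l=j$ and $0$ otherwise. Integrating by parts in $\theta$ with the data fixed gives
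\[
\ep\big[gS(U_iU_j-N_{m,k_i}V_{ij})\big]=-\ep[SU_j\mathcal D_ig],\qquad
\mathcal D_ig=\frac1\pi\sum_l\frac{\partial(V_{il}g\pi)}{\partial\theta_l}\in L^2(\pi).
\]
By \eqref{burk} and the Cauchy--Schwarz inequality, the right side is $O(\sqrt m)(\ep S^2)^{1/2}$. With \eqref{split} this proves (i).

For (iii), take any sequence of such designs. Pass to a subsequence along which $\ep_\theta\|N_m/m-\rho\|^2\to0$ for $\pi$-almost every $\theta$. The predictable covariance of $U_m/\sqrt m$ has diagonal blocks $m^{-1}\sum_{j<m}p_{j,k}V_k$. These tend to $\rho_kV_k$ in probability, because $N_{m,k}-\sum_{j<m}p_{j,k}$ is a martingale with bounded increments. By the martingale central limit theorem, $U_m/\sqrt m$ converges in law to $\zeta$ under $\pr_\theta$. By \eqref{burk}, $\ep_\theta\|h_m\|^2\to\kappa(\theta)$ boundedly. $\Box$

\begin{lemma}\label{lemDrift}
There is a constant $L\ge1$ such that, for all large $\Lambda$ and all $\theta\in\BB$, the following hold. If $\|z\|\ge LT$ and treatment $k(z)$ is used $T$ times from $Y_0=z$, then
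\begin{equation}\label{drift}
\ep_\theta\Big[\sum_{t<T}c_t+f(Y_T)\Big]\le f(z).
\end{equation}
For $T=1$ and arbitrary $z$, \eqref{drift} holds with a constant added to its right side.
\end{lemma}

{\bf Proof.} The derivative of $f$ at $z$ in the direction $e_k-\rho$ is $3\Lambda(\sum_jz_j^2/\rho_j)^{1/2}z_k/\rho_k$. For $k=k(z)$ this is at most $-c\Lambda\|z\|^2$, because $z\in\HH$. The Hessian of $f$ is $O(\Lambda\|z\|)$. The displacement $Y_T-z$ has mean $T(e_k-\rho)$ and $j$th absolute moment $O(T^j)$. Hence
\[
\ep_\theta f(Y_T)-f(z)\le-c\Lambda T\|z\|^2+C\Lambda(\|z\|T^2+T^3),\qquad
\ep_\theta\sum_{t<T}c_t\le CT(\|z\|^2+T^2).
\]
Choose $L$ large, and then $\Lambda$ large. The last assertion follows because the ball $\|z\|\le L$ is bounded. $\Box$

\medskip
The {\em forcing policy} uses treatment $k(Y_t)$ at each time $t$. Applying Lemma \ref{lemDrift} to it gives
\begin{equation}\label{crude}
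W_T(z)\le\oW_T(z)\le f(z)+CT .
\end{equation}
Outside the ball $\mathcal O=\{y:\|y\|\le L\}$, forcing lowers $f(Y_t)$ by at least $L^2$ per step in conditional mean. So it reaches $\mathcal O$ almost surely.

\begin{lemma}\label{lemControl}
For all $\theta\in\BB$ and $T\ge1$ we have $w_T/T\le J\le\ow_T/T\le C$. If $\theta$ is nonlattice, then $W_T(z)/T\to J$ locally uniformly in $z$, and $\ow_T/T\to J$.
\end{lemma}

{\bf Proof.} Concatenating policies gives $w_{nT}\le\oW_{nT}(0)\le n\ow_T$. With \eqref{defJ} and \eqref{crude}, this proves the first assertion. Now fix a nonlattice $\theta$.

{\em Step 1: limits of $W_T/T$ are constant.} Using at $z'$ the policy that is optimal at $z$ gives
\[
W_T(z')\le W_T(z)+2\|z-z'\|\sqrt{TW_T(z)}+T\|z-z'\|^2 .
\]
By \eqref{crude}, the functions $W_T/T$ are locally bounded and equicontinuous. Let $j$ be a locally uniform limit along a subsequence. It is continuous, and $0\le j\le C$. For each $k$,
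\[
W_T(z)\le\|z\|^2+C+\ep_\theta W_T(z+\Delta_k).
\]
Dominated convergence therefore gives $j(z)\le\ep_\theta j(z+\Delta_k)$.

Thus $j(Y_t)$ is a bounded submartingale under forcing. Optional stopping shows that $j$ attains its global maximum at some $z^*\in\mathcal O$. If $z$ is a maximizer, so is every point of $z+\operatorname{supp}\Delta_k$. Hence $j$ is maximal on $z^*+\mathcal S$, where $\mathcal S$ is the closed additive semigroup generated by $0$ and the supports.

The mean steps $e_k-\rho$ positively span $\HH$. So for $s\in\mathcal S$ we can write $-s=\sum_ia_is_i$, a finite sum with $a_i\ge0$ and $s_i\in\mathcal S$. By simultaneous approximation, there is an integer $n\ge1$ for which each $na_i$ is arbitrarily close to an integer $n_i\ge0$. Then $(n-1)s+\sum_in_is_i\in\mathcal S$ is arbitrarily close to $-s$. So $\mathcal S$ is a closed group, and $\mathcal S=\HH$ by the nonlattice assumption. Hence $j$ is constant.

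{\em Step 2: the constant is $J$.} Clearly $j\ge J$. Let $S$ run through the subsequence, and put $T=S+\lceil\epsilon S\rceil$. Take a starting point and a policy whose $T$-step cost is at most $w_T+1\le CT$. Some $t\le\epsilon S$ has $\ep_\theta\|Y_t\|^2\le C/\epsilon$. For any $M$ with $\epsilon M^2>C$,
\[
w_T+1\ge\ep_\theta W_S(Y_t)\ge\Big(1-\frac C{\epsilon M^2}\Big)\inf_{\|y\|\le M}W_S(y).
\]
Divide by $S$, and let $S\to\infty$, $M\to\infty$ and $\epsilon\to0$ in turn. This gives $J\ge j$. Therefore $W_T/T\to J$ locally uniformly.

{\em Step 3: the terminal cost.} Start at $z\in\mathcal O$, and use the policy that is optimal for $W_T$. Its cost is at most $CT$. Put $Y^*=\max_{t\le T}\|Y_t\|$. Summing the positive increments of $\|Y_t\|^3$ gives
\[
\ep_\theta(Y^*)^3\le C+C\sum_{t<T}\ep_\theta(1+\|Y_t\|^2)\le CT .
\]
Since $\int_0^\infty M^2\pr_\theta(Y^*>M)\,dM\le CT$, some $M\in[T^{1/2},T^{3/4}]$ satisfies
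\[
M^3\pr_\theta(Y^*>M)\le CT/\log T .
\]
Choose also a time $S\in[(1-\epsilon)T,T)$ with $\ep_\theta\|Y_S\|^2\le C/\epsilon$. Let $\tau$ be the smaller of $S$ and the first time at which $\|Y_t\|>M$. The largest cubed step up to time $T$ has expectation $O(\sqrt T)$, by the sixth moment bound. Therefore
\[
\ep_\theta\|Y_\tau\|^3\le\frac{CM}\epsilon+\frac{CT}{\log T}+C\sqrt T=o(T),\qquad
\ep_\theta(T-\tau)\le\epsilon T+o(T).
\]
Switch to forcing at time $\tau$. By Lemma \ref{lemDrift},
\[
\oW_T(z)\le W_T(z)+\ep_\theta[f(Y_\tau)+C(T-\tau)] .
\]
With Step 2, it follows that $\sup_{\mathcal O}\oW_T\le T(J+C\epsilon)+C_\epsilon$ for all $T$.

From an arbitrary $z$, use forcing until the walk enters $\mathcal O$, and continue optimally from there. By \eqref{drift} and optional stopping, $\oW_T(z)\le f(z)+T(J+C\epsilon)+C_\epsilon$. Hence $\limsup\ow_T/T\le J$. $\Box$

\bigskip
For a function $\gamma\in L^2(\pi)$ with values in $\HH$, put
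\[
F_n(\gamma)=\frac1n\sum_{m<n}\ep\big[\|R_m-\gamma(\theta)\|^2+\varphi(p_m,\theta)\big],\qquad
\mathcal I=\int(\kappa+J)\pi .
\]
By Theorem \ref{thId},
\begin{equation}\label{LF}
\mathcal L_n(\pi)=F_n(\beta_\pi)-\int\|\beta_\pi\|^2\pi=F_n(0)-2\int\langle\beta_\pi,\bar b_n\rangle\pi .
\end{equation}

{\bf Proof of Theorem \ref{thLB}.} By \eqref{LF}, it suffices to show that for every $\gamma\in L^2(\pi)$ and every sequence of designs, which may change with $n$,
\begin{equation}\label{key}
\liminf_nF_n(\gamma)\ge\mathcal I .
\end{equation}
Pass to a subsequence attaining the lower limit, which we may assume to be finite. Then $\sum_{m<n}\ep\|R_m\|^2\le Cn$.

Fix $T$, and cut $\{0,\ldots,n-1\}$ into consecutive blocks of length $T$. Call the block starting at $m$ {\em regular} if $m\ge\sqrt n$ and $\ep\|R_m\|^2\le m^{1/4}$. All but $o(n)$ blocks are regular. The estimates below are uniform over regular blocks and over $0\le t<T$. By \eqref{burk}, Lemma \ref{lemOrth} applies at each time $m+t$.

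Let $Z_m^*=Z_mI\{\|Z_m\|_0\le m^{1/4}\}$, where $\|\cdot\|_0$ is the norm at one fixed parameter value, so that $Z_m^*$ is a statistic. Define
\[
Y_t=Z_m^*+\bar Q-\gamma+R_{m+t}-R_m .
\]
Given $\theta$ and $\mathscr F_m$, this is the walk of Section 3.2, controlled by the design. Hence
\begin{equation}\label{blockLB}
\sum_{t<T}\ep\big[\|Y_t\|^2+\varphi(p_{m+t},\theta)\big]\ge\int w_T\pi .
\end{equation}

We first compare $R_{m+t}-\gamma$ with $Y_t+h_m$. Take $a=1/20$ in Lemma \ref{lemExp}, and let $E_m=A_m\cap\{\|Z_m\|_0\le m^{1/4}\}$. By Markov's inequality and \eqref{burk}, $\pr(A_m^c)=O(m^{-3/4})$. On $A_m\setminus E_m$, Lemma \ref{lemExp} gives $\|R_m\|\ge cm^{1/4}$. So $\pr(E_m^c)=O(m^{-1/4})$. On $E_m$, the same lemma gives
\[
R_{m+t}-\gamma=Y_t+h_m+O(m^{-1/5}).
\]
Moreover $\ep[\|Z_m^*\|^2;E_m^c]\le Cm^{1/2}\pr(A_m^c)\to0$. The remaining terms of $Y_t+h_m$ have uniformly integrable squares. Thus $\ep[\|Y_t+h_m\|^2;E_m^c]\to0$, and for every $\eta>0$,
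\begin{equation}\label{compare}
(1+\eta)\,\ep\|R_{m+t}-\gamma\|^2\ge\ep\|Y_t+h_m\|^2-o(1).
\end{equation}

Next we show that $\ep\langle Y_t,h_m\rangle\to0$. The contribution of $Z_m^*$ is $O(m^{1/4}m^{-1/2})$ by Lemma \ref{lemOrth}(i). That of $\bar Q-\gamma$ tends to zero by Lemma \ref{lemOrth}(ii). The increment $R_{m+t}-R_m$ is a finite sum of $C^1$ functions of $\theta$ multiplied by $\mathscr F_{m+t}$-measurable statistics that are bounded in $L^2$. Also $h_{m+t}-h_m\to0$ in $L^2$. So its contribution tends to zero by Lemma \ref{lemOrth}(i) at time $m+t$.

By Lemma \ref{lemOrth}(iii), we conclude that
\[
\ep\|Y_t+h_m\|^2=\ep\|Y_t\|^2+\int\kappa\pi+o(1).
\]
Combine this with \eqref{blockLB} and \eqref{compare}, and sum over the regular blocks. The other terms of $F_n$ are nonnegative, so
\[
(1+\eta)\liminf_nF_n(\gamma)\ge\int(\kappa+w_T/T)\,\pi .
\]
Let $\eta\to0$ and $T\to\infty$. Bounded convergence gives \eqref{key}. $\Box$

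\bigskip
{\bf Proof of Theorem \ref{thAtt}.} Write $S_m=O^*(m^b)$ if, for all $r\ge1$ and $\eta>0$,
\[
\sup_{\theta\in\operatorname{supp}\pi}(\ep_\theta|S_m|^r)^{1/r}=O(m^{b+\eta}).
\]
By H\"older's inequality, these orders multiply. By \eqref{burk} and a union bound,
\[
\Omega_n=1+\max_{0\le i<j\le n}\frac{|U_j-U_i|}{\sqrt{j-i}}=O^*(1).
\]
Put $s=\bar Q-\beta$, which is Lipschitz on $\BB$. Let $\underline\rho=\min_{k,\BB}\rho_k$, $\underline N_n=\min_kN_{n,k}$ and $T_n=\lceil\log(n+3)\rceil$.

{\em Step 1: every treatment is sampled at a linear rate.} If a free block starts at $m\le n$, then $\underline N_m\ge\underline\rho m-CT_n^2$. If a forced block starts at $m\le n$ and uses treatment $k$, then $k$ minimizes $N_{m,j}/\rho_j(\widehat\theta_m)$ up to a bounded error. In that case $N_{m,k}\le\underline N_n/\underline\rho+C$.

Let $m$ be the start of the last free block before $n$, or $0$ if there is none. The two facts give
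\[
m\le(\underline N_n+CT_n^2)/\underline\rho,\qquad
n-m\le T_n+K(\underline N_n/\underline\rho+C+T_n).
\]
So $\underline N_n\ge cn$ on every sample path, for all $n\ge n_0$. In particular, $\widehat\theta_n-\theta=O^*(n^{-1/2})$.

{\em Step 2: the tracking error is small.} Fix $k$ and a large $n$. Let $m$ be the start of the last block in which one of the first $n$ patients received treatment $k$. Then $N_{n,k}\le N_{m,k}+T_n$, so $m\ge cn/2$. Also $Z_{m,k}\le CT_n^2$. In a free block this follows from the threshold. In a forced block it holds because $z_{k(z)}\le0$.

By Step 1, for each treatment $l$,
\[
\Big|\frac{U_{n,l}}{N_{n,l}}-\frac{U_{m,l}}{N_{m,l}}\Big|
\le C\Omega_n\Big(\frac{\sqrt{n-m}}n+\frac{n-m}{n^{3/2}}\Big)\le C\Omega_n\frac{\sqrt{n-m}}n .
\]
Projection onto $\BB$ is a contraction, and $\rho$ is Lipschitz. Hence
\begin{align*}
Z_{n,k}&=Z_{m,k}+N_{n,k}-N_{m,k}-(n-m)\rho_k(\widehat\theta_n)-m\{\rho_k(\widehat\theta_n)-\rho_k(\widehat\theta_m)\}\\
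&\le CT_n^2-\underline\rho(n-m)+C\Omega_n\sqrt{n-m}\ \le\ C(T_n^2+\Omega_n^2).
\end{align*}
The coordinates of $Z_n$ sum to zero, so $Z_n=O^*(1)$. It follows that $N_n-n\rho=O^*(n^{1/2})$.

For each $a>0$, the event $A_n$ therefore fails with probability smaller than any power of $1/n$. Put $y_n=Z_n+s(\theta)$. Lemma \ref{lemExp} now gives
\begin{equation}\label{decomp}
R_n-\beta=y_n+h_n+O^*(n^{-1/2}).
\end{equation}
Lemma \ref{lemOrth} applies to this design as well, as we now check. On $A_n$ we have $\|N_n-n\rho\|\le C|U_n|+\|Z_n\|+Cn^{2a}$, so $\ep\|N_n-n\rho\|^2=O(n)$. Using Lemma \ref{lemOrth}(i) for the coordinates of $Z_n$, and (ii) for $s$, we obtain
\begin{equation}\label{pyth}
\ep\|R_n-\beta\|^2=\ep\|y_n\|^2+\int\kappa\pi+o(1).
\end{equation}

{\em Step 3: one block.} Fix any policy for a block of length $T$, regarded as a function of the treatments and responses observed in that block. Let $\Phi(z,\theta)=\ep_\theta[\sum_{t<T}c_t+f(Y_T)]$ be its cost from $z$, with the steps, the norm, $\varphi$ and $f$ all evaluated at $\theta$. Uniformly over policies and over $\theta,\theta'\in\BB$,
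\begin{equation}\label{lip}
|\Phi(z,\theta)-\Phi(z',\theta')|\le C(T+|z|+|z'|)^4\big(|z-z'|+|\theta-\theta'|\big).
\end{equation}
To see this, first change $(z,\theta)$ inside the integrand. The integrand and its Lipschitz constant have $L^2$ norms $O((T+|z|+|z'|)^3)$ under every parameter in $\BB$. Then change the law of the responses along the segment from $\theta$ to $\theta'$, using that the score of the block has $L^2$ norm $O(\sqrt T)$. Taking the infimum over policies shows that $\oW_T$ also satisfies \eqref{lip}.

Now consider the block of Procedure A that starts at a large $m$, with length $T=T_m$ and initial state $z$. Given $\mathscr F_m$, it follows a fixed policy, whose cost we call $\Phi$. Both $z-y_m$ and $\widehat\theta_m-\theta$ are $O^*(m^{-1/2})$, and both $z$ and $y_m$ are $O^*(1)$.

In a free block, $\Phi(z,\widehat\theta_m)=\oW_T(z,\widehat\theta_m)$. In a forced block, $\|z\|>T^2\ge LT$, so by \eqref{drift} $\Phi(z,\widehat\theta_m)$ is at most $f(z)$ evaluated at $\widehat\theta_m$. Since $\ow_T\ge0$, \eqref{lip} gives in both cases
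\[
\Phi(y_m,\theta)\le f(y_m)+\ow_T(\theta)+O^*(m^{-1/2}).
\]
The left side is the conditional cost, under the true parameter, of the walk $Y_t=y_m+R_{m+t}-R_m$. By \eqref{decomp} and $h_{m+t}-h_m=O^*(m^{-1/2})$, we have $y_{m+t}-Y_t=O^*(m^{-1/2})$ uniformly for $t\le T$. Therefore, uniformly on the support of $\pi$,
\begin{equation}\label{block}
\ep_\theta\Big[\sum_{t<T}\big\{\|y_{m+t}\|^2+\varphi(p_{m+t},\theta)\big\}+f(y_{m+T})-f(y_m)\Big]\le\ow_T(\theta)+o(1).
\end{equation}

{\em Step 4: conclusion.} Sum \eqref{block} over the blocks, up to the one containing time $n-1$. The terms in $f$ telescope, and $f\ge0$. The finitely many initial blocks contribute $O(1)$, and the total length is $n+O(\log n)$. The block lengths tend to infinity. By Lemma \ref{lemControl}, the averages
\[
\frac1n\sum_{m<n}\ep_\theta\big[\|y_m\|^2+\varphi(p_m,\theta)\big]
\]
are uniformly bounded, and their upper limit is at most $J(\theta)$ at every nonlattice $\theta$. Condition C, Fatou's lemma and \eqref{pyth} give $\limsup F_n(\beta)\le\mathcal I$. By \eqref{key}, $F_n(\beta)\to\mathcal I$.

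For $\gamma\in L^2(\pi)$ and real $t$,
\begin{equation}\label{quad}
F_n(\beta+t\gamma)=F_n(\beta)-2t\int\langle\gamma,\bar b_n-\beta\rangle\pi+t^2\int\|\gamma\|^2\pi .
\end{equation}
Applying \eqref{key} to the left side gives
\[
\limsup_n\,2t\int\langle\gamma,\bar b_n-\beta\rangle\pi\le t^2\int\|\gamma\|^2\pi .
\]
Letting $t\to0$ from each side shows that $\bar b_n\to\beta$ weakly in $L^2(\pi)$. Finally take $t=1$ and $\gamma=\beta_\pi-\beta$ in \eqref{quad}. Then
\[
F_n(\beta_\pi)\to\mathcal I+\int\|\beta-\beta_\pi\|^2\pi ,
\]
and \eqref{LF} completes the proof. $\Box$

\end{document}
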